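# Order statistics of heterogeneous exponential samples: convex order, likelihood ratio order, and the Kochar–Korwar conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three results for arbitrary sample sizes and rates. First, the failure probability of a $k$-out-of-$n$ system, measured on the time scale of the homogeneous system, is a jointly concave function of the cumulative hazards of the components. Hence every order statistic of a heterogeneous exponential sample dominates its homogeneous counterpart in the convex transform order. The same holds for components with decreasing failure rates. Second, we find the exact conditions for likelihood ratio ordering between heterogeneous and homogeneous order statistics and general spacings, answering a question of Yu. Third, we prove the 1996 conjecture of Kochar and Korwar that normalized spacings increase in the hazard rate order. We also show that unnormalized spacings increase in the likelihood ratio order.

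## 1. Background and results

Unless stated otherwise, $X_1,\dots,X_n$ are independent exponential variables with rates $\lambda_1,\dots,\lambda_n>0$, and $Y_1,\dots,Y_n$ are independent exponential variables with common rate $\gamma>0$. Their order statistics are $X_{k:n}$ and $Y_{k:n}$, with $X_{0:n}=Y_{0:n}=0$. "Increasing" and "decreasing" are meant weakly. The $r$th elementary symmetric polynomial is $e_r$.

For lifetimes $Y,X$, we use the following standard orders [SS].

- *Convex transform order:* $Y\le_c X$ if $F_Y^{-1}\circ F_X$ is concave.
- *Star order:* $Y\le_* X$ if $F_Y^{-1}(F_X(t))/t$ is decreasing.
- *Likelihood ratio order:* $Y\le_{\rm lr}X$ if the density ratio $f_X/f_Y$ is increasing.
- *Hazard rate order:* $Y\le_{\rm hr}X$ if the hazard rate of $Y$ is everywhere at least that of $X$.

The order $\le_c$ is strictly stronger than $\le_*$, and $\le_{\rm lr}$ is strictly stronger than $\le_{\rm hr}$.

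### Ageing

Kochar and Xu [KX09] proved $Y_{n:n}\le_c X_{n:n}$: a homogeneous parallel system ages faster than a heterogeneous one. For general $k$, the best previous result known to me is Yu's theorem $Y_{k:n}\le_*X_{k:n}$ [Y16], conjectured by Xu and Balakrishnan [XB]. We obtain the convex order for every $k$ from a multivariate inequality.

Fix $1\le k\le n$, let $E_1,\dots,E_n$ be independent standard exponentials, and put
$$F(x)=\Pr\big(\#\{i:E_i\le x_i\}\ge k\big),\qquad G(t)=F(t,\dots,t).$$

**Theorem 1.** *The function $\Phi=G^{-1}\circ F$ is concave on $(0,\infty)^n$. Consequently, if $X_1,\dots,X_n$ are any independent continuous lifetimes with decreasing failure rates (that is, with concave cumulative hazards on $[0,\infty)$), then*
$$Y_{k:n}\le_c X_{k:n}\qquad(1\le k\le n).$$

For identically distributed components the failure rate assumption is also necessary, because $G^{-1}\circ F_{X_{k:n}}$ is then their common cumulative hazard. Since $\Phi$ is symmetric, Theorem 1 also contains the Schur concavity of $F$, due to Pledger and Proschan [PP]. The homogeneous sample cannot be replaced by one that is merely less heterogeneous in the majorization order, even for $k=n=2$ [AHO].

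### Likelihood ratios

Yu [Y16] characterized the hazard rate order between homogeneous and heterogeneous order statistics and general spacings. He asked for the corresponding results for the likelihood ratio order. These were known in special cases, notably the maximum [KX07, MH], the second order statistic [ZLB], and the range [GKX, MH].

**Theorem 2.** *Let $0\le j<k\le n$, $N=n-j$ and $r=k-j$. Let $T$ be the random set of components that survive the first $j$ failures, and write $e_a(T)=e_a((\lambda_i)_{i\in T})$. Then $Y_{k:n}-Y_{j:n}\le_{\rm lr}X_{k:n}-X_{j:n}$ if and only if*
$$\gamma\ge\frac{r+1}{r(2N-r+1)}\cdot\frac{\mathbb E[e_1(T)e_r(T)+(r-1)e_{r+1}(T)]}{\mathbb E\,e_r(T)}.\tag{1}$$
*In particular,*
$$Y_{k:n}\le_{\rm lr}X_{k:n}\iff\gamma\ge\frac{k+1}{k(2n-k+1)}\left(e_1(\lambda)+(k-1)\frac{e_{k+1}(\lambda)}{e_k(\lambda)}\right).$$
*For every $j$, the reverse likelihood ratio ordering holds if and only if $\gamma$ is at most the mean of the $n-k+1$ smallest rates.*

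### Spacings

Let $D_k=X_{k:n}-X_{k-1:n}$. When the rates are equal, the normalized spacings $(n-k+1)D_k$ are identically distributed. Kochar and Korwar [KK96] conjectured that for arbitrary rates they increase in the hazard rate order, and proved this for $n=3$. Later cases include the single-outlier model [KK01] and $n=4$ [TLW]. Wen, Lu and Hu [WLH] proved $D_k\le_{\rm lr}D_{k+1}$ when the rates take two values.

**Theorem 3.** *For all rates and all $1\le k<n$:*

*(a)* $(n-k+1)D_k\le_{\rm hr}(n-k)D_{k+1}$;

*(b)* $D_k\le_{\rm lr}D_{k+1}$.

**Notation.** For $S\subseteq[n]=\{1,\dots,n\}$, put $z^S=\prod_{i\in S}z_i$ and $v(S)=\sum_{i\in S}v_i$. The vectors $z_{-i}$ and $z_{-ij}$ omit the indicated coordinates. For a fixed vector $v$, put $\partial_v=\sum_i v_i\partial_i$. A vector is increasing if its coordinates increase with the index. Other notation is local to each section.

## 2. Proof of Theorem 1

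For $k=1$, $\Phi$ is the arithmetic mean, so assume $k\ge2$. We compute the smallest $C(x)$ for which $\nabla^2F\preceq C\,\nabla F\nabla F^{\mathsf T}$. We then show that, on each level set of $F$, the function $C$ is largest on the diagonal. This last step varies two coordinates at a time, in the spirit of Hoeffding [H].

Put $q_i=e^{-x_i}$, $p_i=1-q_i$, $w_i=p_i/q_i$ and $Q=\prod_iq_i$. Subscripts on $F$ denote partial derivatives, and $H=(F_{ij})$.

For $i\ne j$, let $\pi_a$ be the probability that exactly $a$ of the events $\{E_l\le x_l\}$, $l\ne i,j$, occur. Then
$$F_i=q_i(q_j\pi_{k-1}+p_j\pi_{k-2})=Q\,e_{k-1}(w_{-i})>0,\qquad F_{ii}=-F_i,$$
$$F_{ij}=q_iq_j(\pi_{k-2}-\pi_{k-1})=Q\,[e_{k-2}(w_{-ij})-e_{k-1}(w_{-ij})].$$
In particular,
$$q_jF_i-q_iF_j=(p_j-p_i)F_{ij}.\tag{2}$$

**Step 1: $H$ is negative definite on $(\nabla F)^\perp$.** The formulas above give
$$v\cdot\nabla F=Q\,(\partial_ve_k)(w),\qquad v^{\mathsf T}Hv=Q\Big[(\partial_v^2e_k)(w)-\sum_{|S|=k-1}w^S\,v(S^c)^2\Big].$$
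The function $e_k^{1/k}$ is concave on the positive orthant [ML]. Thus $(\partial_ve_k)(w)=0$ implies $(\partial_v^2e_k)(w)\le0$. The last sum vanishes only if $v$ sums to zero on every set of size $n-k+1$. Since $1\le n-k+1\le n-1$, this forces $v=0$.

**Step 2: the remaining direction.** Define
$$a=k-1-\sum_ip_i,\qquad B=p\cdot\nabla F>0,\qquad C=a/B,\qquad K=H-C\,\nabla F\nabla F^{\mathsf T}.$$
The operator $\sum_jp_j\,\partial/\partial x_j$ multiplies $Q$ by $-\sum_jp_j$. On functions of $w$ it acts as the Euler operator $\sum_jw_j\,\partial/\partial w_j$. Applying it to $F_i=Qe_{k-1}(w_{-i})$ gives
$$Hp=a\nabla F.\tag{3}$$
Hence $Kp=0$. Every vector is a multiple of $p$ plus a vector in $(\nabla F)^\perp$. By Step 1, $K$ is therefore negative semidefinite, with kernel exactly $\mathbb Rp$.

**Step 3: maximizing $C$.** We have $\partial_ia=-q_i$ and, by (3), $\partial_iB=(q_i+a)F_i$. For $i\ne j$, consider the vector field $\xi=F_i^{-1}\partial_i-F_j^{-1}\partial_j$. It satisfies $\xi F=0$. Using (2),
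$$\xi a=(p_j-p_i)\frac{F_{ij}}{F_iF_j},\qquad \xi B=p_j-p_i.$$
Therefore
$$\xi C=\frac{(p_j-p_i)K_{ij}}{BF_iF_j}.\tag{4}$$

Fix $x$, and let $y$ maximize $C$ on the compact set
$$\Omega=\{y\in[\min_ix_i,\max_ix_i]^n:F(y)=F(x)\}.$$
Suppose the coordinates of $y$ are not all equal, and evaluate everything at $y$. Let $I$ be the set of indices where $y_i$ is smallest, and let $v_i=p_i1_{\{i\in I\}}$. Since $v\notin\mathbb Rp$ and $Kp=0$,
$$0>v^{\mathsf T}Kv=-\sum_{i\in I,\ j\notin I}p_ip_jK_{ij}.$$
So $K_{ij}>0$ for some pair with $y_i<y_j$. The flow of the corresponding field $\xi$ raises $y_i$, lowers $y_j$ and preserves $F$. It therefore stays in $\Omega$ for a short time. By (4) it strictly increases $C$, a contradiction.

Hence $y=(t,\dots,t)$ with $t=\Phi(x)$. At this point $K\mathbf 1=0$, so $C(y)=G''(t)/G'(t)^2$. We have proved
$$C(x)\le G''(\Phi(x))/G'(\Phi(x))^2.$$

**Step 4: conclusion.** Differentiating $F=G\circ\Phi$ twice gives
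$$G'(\Phi)\,\nabla^2\Phi=H-\frac{G''(\Phi)}{G'(\Phi)^2}\nabla F\nabla F^{\mathsf T}\preceq K\preceq0.$$
Thus $\Phi$ is concave. It is also increasing in each coordinate. If $X_i$ has concave cumulative hazard $R_i$, it follows that
$$F_{Y_{k:n}}^{-1}(F_{X_{k:n}}(t))=\gamma^{-1}\Phi(R_1(t),\dots,R_n(t))$$
is concave. ∎

## 3. Tools for Theorems 2 and 3

A real polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane. The generating polynomial of a random set $S$ is $\mathbb E z^S$. We use the following facts from [B, BBL].

**(S1)** The nonzero polynomials $e_r$ are stable. Stability is preserved by positive rescaling of the variables. It is preserved by $\partial_v$ for $v\ge0$, provided the result is nonzero.

**(S2)** A multi-affine stable polynomial $P$ satisfies $P\,\partial_i\partial_jP\le\partial_iP\,\partial_jP$ at all real points, for all $i,j$.

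**(S3)** If $S$ has a stable generating polynomial, then $\Pr(i\in S\mid |S|=d)\le\Pr(i\in S\mid|S|=d+1)$ whenever both are defined [BBL, Theorem 4.19].

Let $P$ be multi-affine and stable with nonnegative coefficients, and let $P_d,P_{d+1}$ be consecutive nonzero homogeneous parts of $P$. Applying (S3) after rescaling shows that $z_i\partial_i\log(P_{d+1}/P_d)\ge0$. Thus $P_{d+1}/P_d$ increases in each variable on the positive orthant.

**Lemma 4.** *Suppose that $S$ has fixed size, and that $S$ or $S^c$ has a stable generating polynomial. If $\varphi,\psi$ are increasing vectors, then $\operatorname{Cov}(\varphi(S),\psi(S))\ge0$.*

*Proof.* The covariance matrix $(c_{ij})$ of the indicators $1_{\{i\in S\}}$ has zero row sums. By (S2), $c_{ij}\le0$ for $i\ne j$. The covariance in question equals $-\sum_{i<j}c_{ij}(\varphi_i-\varphi_j)(\psi_i-\psi_j)\ge0$. ∎

We also use the elementary *ratio rule*: if $b_d>0$ and $a_d/b_d$ is increasing in $d$, then $\sum a_dx^d/\sum b_dx^d$ is increasing for $x>0$.

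## 4. Proof of Theorem 2

### 4.1 Two scalar functions

For $x>0$ put
$$\ell(x)=\log\frac{x}{1-e^{-x}},\qquad b(x)=\frac{x}{e^x-1}=e^{\ell(x)-x}=1-x\ell'(x),\qquad \sigma=-\frac{b'}{\ell'}.$$

**Lemma 5.**

1. *$\ell$ is concave, $0<\ell'\le\frac12$, $\ell(0+)=0$ and $\ell'(0+)=\frac12$.*
2. *$0<\sigma\le1$, and $b(x)-b(y)\ge-\sigma(y)(\ell(x)-\ell(y))$ for all $x,y>0$.*
3. *$b$ is strictly decreasing and convex, and $xb(x)$ is a concave function of $b(x)$.*

*Proof.* Part 1 follows from $\ell(x)=-\log\int_0^1e^{-xu}\,du$. Next,
$$\frac1{\sigma(x)}=\frac{(e^x-1)(e^x-1-x)}{x(xe^x-e^x+1)}=\frac{\sum_{d\ge3}(2^d-d-2)x^d/d!}{\sum_{d\ge3}d(d-2)x^d/d!}.$$
The coefficient ratios begin $1,\frac54$. They continue to increase: for $d\ge4$, passing to $d+1$ more than doubles $2^d-d-2$ and less than doubles $d(d-2)$. So $\sigma$ is positive and decreases from $1$. Thus $b$ is a convex function of $\ell$ with slope $-\sigma$, which proves part 2.

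Finally, $-b'=\sigma\ell'$ is positive and decreasing. Also $d(xb)/db=x-1/(1-\ell'(x))$ increases in $x$, and hence decreases in $b$. ∎

### 4.2 One order statistic

Consider the $r$th order statistic of $N$ independent exponentials with rates $\lambda_1\le\dots\le\lambda_N$. Put $m=N-r+1$. Below, $S$ ranges over the $(r-1)$-subsets of $[N]$, and $V=[N]\setminus S$. Write the density as
$$\sum_S\lambda(V)e^{-t\lambda(V)}\prod_{i\in S}(1-e^{-\lambda_it})=r\,e_r(\lambda)\,t^{r-1}f(t).$$
Let $\mathbb E_0$ refer to the law of $S$ proportional to $\lambda^S\lambda(V)$. With $x=t\lambda$,
$$f(t)=\mathbb E_0e^{-W},\qquad W=x(V)+\sum_{i\in S}\ell(x_i).$$
When all rates equal $\gamma$, the function $f$ becomes
$$g_\gamma(t)=\exp\big(-m\gamma t-(r-1)\ell(\gamma t)\big).$$

Let $\mathbb E_t$ refer to the law of $S$ tilted by $e^{-W}$. It is proportional to $w^Sx(V)$, where $w_i=e^{x_i}-1$. Differentiation gives
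$$\frac{tf'(t)}{f(t)}=\mathbb E_t\Big[-x(V)+\sum_{i\in S}(b(x_i)-1)\Big],\qquad\frac{tg_\gamma'(t)}{g_\gamma(t)}=A(\gamma t).\tag{5}$$
Here $A(y)=-my+(r-1)(b(y)-1)$ is convex and decreasing.

**Lemma 6.** $\ \mathbb E_t\sum_{i\in S}b(x_i)\le(r-1)\,b\big(\mathbb E_t\,x(V)/m\big)$.

*Proof.* Assume $r\ge2$, and let $\pi_i=\Pr_t(i\in S)$. We first show that $b(x_i)\pi_i/(1-\pi_i)$ increases in $i$.

Fix $i<j$. Expand the stable polynomial $(\partial_xe_r)(w)=\sum_Sw^Sx(V)$ in the variables $w_i,w_j$ as
$$c_0+c_iw_i+c_jw_j+c_{ij}w_iw_j.$$
Here $c_i=d+x_jh$ and $c_j=d+x_ih$, with a common $d\ge0$ and $h=e_{r-2}(w_{-ij})>0$. Hence $x_ic_i\le x_jc_j$. Since $w_i/x_i\le w_j/x_j$, also $w_ic_i\le w_jc_j$.

Put $\kappa=c_{ij}/(c_ic_j)$. By (S2), $\kappa c_0\le1$, so $y\mapsto(1+\kappa y)/(c_0+y)$ decreases for $y>0$. Therefore
$$\frac{b(x_i)\pi_i}{1-\pi_i}=x_ic_i\frac{1+\kappa w_jc_j}{c_0+w_jc_j}\le x_jc_j\frac{1+\kappa w_ic_i}{c_0+w_ic_i}=\frac{b(x_j)\pi_j}{1-\pi_j}.$$

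Define $x^*$ by $b(x^*)=\sum_i\pi_ib(x_i)/(r-1)$. The monotonicity just proved, followed by Jensen's inequality with Lemma 5(3), gives
$$\frac{\mathbb E_t\,x(V)}m=\frac{\sum_ix_i(1-\pi_i)}{\sum_i(1-\pi_i)}\le\frac{\sum_ix_ib(x_i)\pi_i}{\sum_ib(x_i)\pi_i}\le x^*.$$
Applying the decreasing function $b$ completes the proof. ∎

**Lemma 7.** *For any $\gamma,t>0$, if $f(t)\ge g_\gamma(t)$, then $(f/g_\gamma)'(t)\ge0$.*

*Proof.* With $y=\gamma t$, put
$$\Gamma=\mathbb E_t\,x(V)-my,\qquad L=\mathbb E_t\sum_{i\in S}(\ell(x_i)-\ell(y)),\qquad B=\mathbb E_t\sum_{i\in S}(b(x_i)-b(y)).$$
By (5), we must show $B\ge\Gamma$. Since $1/f(t)=\mathbb E_te^W\ge\exp(\mathbb E_tW)$, the hypothesis gives $\Gamma+L\le0$. Lemma 5(2) gives $B\ge-\sigma(y)L$. Hence
$$B\ge\sigma(y)\Gamma.$$
If $\Gamma>0$, this gives $B>0$, whereas Lemma 6 gives $B\le0$. So $\Gamma\le0$, and $B\ge\sigma(y)\Gamma\ge\Gamma$. ∎

Put $\nu=m+(r-1)/2=(2N-r+1)/2$, so that $g_\gamma'(0)=-\nu\gamma$. Define $\theta$ by $f'(0)=-\nu\theta$. To compute it, note that
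$$\sum_S\lambda^S\lambda(V)\lambda(S)=(r-1)\sum_{|U|=r}\lambda^U\lambda(U)=(r-1)\big(e_1e_r-(r+1)e_{r+1}\big),$$
where $e_a=e_a(\lambda)$. So $\mathbb E_0\lambda(S)=(r-1)\mu$, with $\mu=(e_1e_r-(r+1)e_{r+1})/(re_r)$. It follows that
$$\nu\theta=\mathbb E_0\big[\lambda(V)+\tfrac12\lambda(S)\big]=e_1-\frac{r-1}2\mu=\frac{(r+1)\big(e_1e_r+(r-1)e_{r+1}\big)}{2re_r}.\tag{6}$$

The next bound is linear in $\theta$, which will let us pass to mixtures.

**Lemma 8.** *For all $\gamma,t>0$, $\ (f/g_\gamma)'(t)\ge|A'(\gamma t)|\,(\gamma-\theta)$.*

*Proof.* Newton's inequalities give $(r+1)e_{r+1}/e_r\le(N-r)e_1/N$. Thus $\mu\ge e_1/N$, and (6) gives $\theta\le e_1/N\le\mu$. By Jensen's inequality and Lemma 5(1),
$$\begin{aligned}-\log f(t)&\le\mathbb E_0W\le t\,\mathbb E_0\lambda(V)+(r-1)\ell(\mu t)\\&\le t\,\mathbb E_0\lambda(V)+(r-1)\big[\ell(\theta t)+\tfrac12(\mu-\theta)t\big]=-\log g_\theta(t).\end{aligned}$$
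So $f\ge g_\theta$ everywhere, and Lemma 7 gives $tf'(t)/f(t)\ge A(\theta t)$.

Let $\rho=f/g_\gamma$. By convexity of $A$,
$$\rho'(t)\ge\rho(t)\,\frac{A(\theta t)-A(\gamma t)}t\ge\rho(t)\,|A'(\gamma t)|\,(\gamma-\theta).$$
If $\gamma\ge\theta$, then $\rho(t)\ge1$ and the claim follows. It also follows if $\gamma<\theta$ and $\rho(t)\le1$. In the remaining case, $\gamma<\theta$ and $\rho(t)>1$, Lemma 7 gives $\rho'(t)\ge0$, which suffices. ∎

### 4.3 Completion of the proof

By lack of memory, conditionally on $T$ the variable $X_{k:n}-X_{j:n}$ is distributed as the $r$th order statistic of independent exponentials with rates $(\lambda_i)_{i\in T}$. Let $f_T$ and $\theta_T$ be the corresponding $f$ and $\theta$. The density ratio of $X_{k:n}-X_{j:n}$ to $Y_{k:n}-Y_{j:n}$ is a positive multiple of
$$R(t)=\mathbb E\big[e_r(T)f_T(t)/g_\gamma(t)\big].$$
Put $\delta=\mathbb E[e_r(T)(\gamma-\theta_T)]$. Then $R'(0)=\nu\delta$, and Lemma 8 gives $R'(t)\ge|A'(\gamma t)|\delta$ for all $t>0$. So $R$ is increasing if and only if $\delta\ge0$. By (6), this is condition (1).

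For the reverse order, let $\gamma_*$ be the mean of the $m=n-k+1$ smallest rates. Fix $T$. Since $x+b(x)=e^{\ell(x)}$ is increasing, the bracket in (5) is largest when $V$ indexes the $m$ smallest rates in $T$. For that choice, $x_i\ge x(V)/m\ge\gamma_*t$ for all $i\in S$. So the bracket never exceeds $A(\gamma_*t)$, and $R$ is decreasing if $\gamma\le\gamma_*$.

Conversely, as $t\to\infty$, $R(t)$ is asymptotic to a positive multiple of $e^{m(\gamma-\gamma_*)t}$. So $R$ is not decreasing if $\gamma>\gamma_*$. ∎

## 5. Proof of Theorem 3

### 5.1 Two lemmas on weighted subsets

Let $z_1\ge\dots\ge z_n>0$. Let $\mathbb E_r$ refer to a random $r$-subset $T$ of $[n]$ with probability $z^T/e_r(z)$. This is rejective, or conditional Poisson, sampling. For an increasing vector $\psi$, put $M_r=\mathbb E_r\psi(T)$.

A majorization theorem of Yu [Y12] implies that $M_r/r$ increases. We need the stronger statement that $M_r$ is convex. Its proof uses the following theorem of Lam, Postnikov and Pylyavskyy [LPP], conjectured by Fomin, Fulton, Li and Poon.

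> Arrange all parts of two partitions $\mu,\mu'$ in decreasing order as $\nu_1\ge\nu_2\ge\cdots$. Then $s_{(\nu_1,\nu_3,\dots)}s_{(\nu_2,\nu_4,\dots)}-s_\mu s_{\mu'}$ is a nonnegative combination of Schur functions.

In particular, this difference is nonnegative at positive arguments.

**Lemma 9.** *The sequence $M_0,\dots,M_n$ is convex.*

*Proof.* For $0\le r<n$, put
$$\delta_i(r)=\Pr\nolimits_{r+1}(i\in T)-\Pr\nolimits_r(i\in T)=\frac{z_i\,[e_r(z_{-i})^2-e_{r-1}(z_{-i})e_{r+1}(z_{-i})]}{e_r(z)e_{r+1}(z)}.$$
These numbers are positive and sum to one over $i$, and $M_{r+1}-M_r=\sum_i\psi_i\delta_i(r)$. It suffices to show that the distributions $\delta(r)$ increase in the likelihood ratio order. That is, we show that $\delta_j(r)/\delta_i(r)$ increases in $r$ whenever $i<j$.

Write $a_r=e_r(z_{-ij})$. By the dual Jacobi–Trudi identity, the quantities
$$\sigma_{2r}=a_r^2-a_{r-1}a_{r+1},\qquad\sigma_{2r+1}=a_ra_{r+1}-a_{r-1}a_{r+2}$$
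are the Schur polynomials $s_{(2^r)}(z_{-ij})$ and $s_{(2^r,1)}(z_{-ij})$. Thus $\sigma_d>0$ for $0\le d\le2n-4$, and $\sigma_d=0$ otherwise. The quoted theorem gives $\sigma_d\sigma_{d+1}\ge\sigma_{d-1}\sigma_{d+2}$ for both parities of $d$. So $\sigma_{d+2}/\sigma_d$ decreases on $0\le d\le 2n-4$.

Substituting $e_r(z_{-i})=a_r+z_ja_{r-1}$ and its analogue for $j$ gives
$$\frac{\delta_j(r)}{\delta_i(r)}=\frac{z_jW_r(z_i)}{z_iW_r(z_j)},\qquad W_r(y)=\sigma_{2r}+\sigma_{2r-1}y+\sigma_{2r-2}y^2.$$
For $1\le r\le n-2$, the ratio rule shows that $W_{r+1}(y)/W_r(y)$ increases in $y>0$. The same holds for $r=0$, since $W_0=1$. As $z_i\ge z_j$, the claim follows. ∎

**Lemma 10.** *Let $z,\alpha$ be positive decreasing vectors, let $\varphi,\psi$ be increasing vectors, and let $1\le r<n$. Choose $(J,T)$, with $|T|=r$ and $J\notin T$, with probability proportional to $\alpha_Jz^T$. Then*
$$\operatorname{Cov}(\varphi_J,\psi(T))\le0.$$

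*Proof.* Put $\rho_j=\mathbb E[\psi(T)\mid J=j]=\mathbb E_r[\psi(T)\mid j\notin T]$. We claim that
$$i<j\ \text{ and }\ \rho_j>M_r\quad\Longrightarrow\quad\rho_i\ge\rho_j.\tag{7}$$
For $r=n-1$ this is clear, since $\rho_j=\psi([n])-\psi_j$.

Let $r\le n-2$. Let $M'_a$ be the analogue of $M_a$ for the population $[n]\setminus\{i,j\}$, and put $d=M'_r-M'_{r-1}$. Under $\mathbb E_r$, the conditional means of $\psi(T)-M'_r$ are as follows.

| $T\cap\{i,j\}$ | Conditional mean |
|---|---|
| $\emptyset$ | $0$ |
| $\{i\}$ | $\psi_i-d$ |
| $\{j\}$ | $\psi_j-d$ |
| $\{i,j\}$ (only if $r\ge2$) | $\psi_i+\psi_j+M'_{r-2}-M'_r\ \ge\ (\psi_i-d)+(\psi_j-d)$ |

The inequality in the last row is Lemma 9.

If $\psi_i\ge d$, the entries increase down the table. Since $\rho_j-M'_r$ averages the first two rows and $M_r-M'_r$ averages all of them, we would have $\rho_j\le M_r$. So the hypothesis of (7) forces $\psi_i<d$.

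With $a_r=e_r(z_{-ij})$, put $\tau_l=z_la_{r-1}/(a_r+z_la_{r-1})$ for $l=i,j$. Then $\tau_j\le\tau_i$, and
$$\rho_i=M'_r-\tau_j(d-\psi_j)\ge M'_r-\tau_i(d-\psi_i)=\rho_j.$$
This proves (7).

Since $\alpha(T^c)=\alpha([n])-\alpha(T)$ and $-\alpha$ is increasing, Lemma 4 gives
$$\bar\rho:=\mathbb E\rho_J=\frac{\mathbb E_r[\psi(T)\alpha(T^c)]}{\mathbb E_r\,\alpha(T^c)}\ge M_r.$$
By (7), $\{j:\rho_j>\bar\rho\}=\{1,\dots,l\}$ for some $0\le l<n$. Hence
$$\operatorname{Cov}(\varphi_J,\psi(T))=\mathbb E[(\varphi_J-\varphi_{l+1})(\rho_J-\bar\rho)]\le0.\qquad∎$$

### 5.2 The spacings

Assume $\lambda_1\le\dots\le\lambda_n$. Let $\Delta_m=D_{n-m+1}$ be the spacing during which $m$ components are alive. We prove both parts together, using a parameter $\epsilon\in\{0,1\}$. Let $L_m$ be the survival function of $\Delta_m$ if $\epsilon=0$, and its density if $\epsilon=1$. Put $\eta_m=-L_m'/L_m$.

Fix $s>0$. For $u>0$ define
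$$z_i=\frac{e^{-\lambda_is}}{e^{\lambda_iu}-1},\qquad\alpha_i=\lambda_iz_i,\qquad\psi_i=\lambda_ie^{\lambda_is},\qquad\beta_i=\psi_iz_i=\frac{\lambda_i}{e^{\lambda_iu}-1}.$$
The vectors $z,\alpha,\beta$ are decreasing, and $\psi$ is increasing. Put $\Pi(u)=\prod_i(1-e^{-\lambda_iu})$.

For $1\le m<n$, decompose according to the time $u$ at which the spacing starts, the component $i$ that fails then, and the set $T$ of survivors:
$$\Pr(\Delta_m>s)=\int_0^\infty\sum_{|T|=m}\sum_{i\notin T}\lambda_ie^{-\lambda_iu}\,e^{-(u+s)\lambda(T)}\prod_{l\notin T\cup\{i\}}(1-e^{-\lambda_lu})\,du.$$
Consequently,
$$L_m(s)=\int_0^\infty\Pi(u)Z_m(u)\,du,\qquad Z_m(u)=\sum_{|T|=m}\lambda(T)^\epsilon z^T\beta(T^c).$$
We use three further objects.

- For $m<n$, $\omega_m$ is the probability measure proportional to $\Pi(u)Z_m(u)\,du$.
- For $m<n$, $a_m(u)$ is the mean of $\lambda(T)$ over $m$-sets with weights $\lambda(T)^\epsilon z^T\beta(T^c)$.
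- For $m\le n$, $c_m(u)$ is the mean of $\lambda(T)$ over $m$-sets with weights $\lambda(T)^\epsilon z^T$.

Since $\beta$ and $\Pi$ do not depend on $s$, differentiation in $s$ gives
$$\eta_m(s)=\int a_m\,d\omega_m\quad(m<n).\tag{8}$$
Also $\eta_n=c_n=\lambda([n])$, because $\Delta_n$ is exponential.

The function $a_m$ need not be monotone. We instead place the monotone function $c_m$ between $a_{m-1}$ and $a_m$.

**Step 1: for $m<n$, we have $a_m\ge c_m$, and $c_m$ decreases in $u$.** Consider the law defining $c_m$. Up to rescaling, the generating polynomial of $T^c$ is $e_{n-m}$ if $\epsilon=0$, and $\partial_\lambda e_{n-m+1}$ if $\epsilon=1$. So Lemma 4 applies.

Since $-\beta$ is increasing, $\operatorname{Cov}(\lambda(T),\beta(T^c))\ge0$. This says that $a_m\ge c_m$. Next, the vector $\chi_i=-\frac{\partial}{\partial u}\log z_i=\lambda_i/(1-e^{-\lambda_iu})$ is increasing. Hence
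$$c_m'(u)=-\operatorname{Cov}(\lambda(T),\chi(T))\le0.$$

**Step 2: for $2\le m<n$, $\omega_m$ is stochastically smaller than $\omega_{m-1}$.** Regard $z$ as a vector of variables, with $\lambda,\psi$ fixed, and put $\zeta_i=z_i/(1+z_i)$. Then $Z_m$ is the homogeneous part of degree $m+1$ of the multi-affine polynomial $q_\epsilon(\zeta)\prod_l(1+z_l)$, where
$$q_0(\zeta)=\sum_i\psi_i\zeta_i,\qquad q_1(\zeta)=\sum_{i\ne j}\psi_i\lambda_j\zeta_i\zeta_j=(\psi\cdot\zeta)(\lambda\cdot\zeta)-\sum_i\psi_i\lambda_i\zeta_i^2.$$

We check that this polynomial is stable. The map $z_i\mapsto\zeta_i$ preserves the upper half-plane, so it suffices that $q_\epsilon$ be stable. This is clear for $q_0$. Suppose $q_1(x+\mathrm iy)=0$, with $x$ real and $y$ coordinatewise positive. Then $q_1(x)=q_1(y)>0$, and $x,y$ are orthogonal for the bilinear form of $q_1$. So $q_1$ is positive definite on a plane. This is impossible, because $q_1\le0$ on the real hyperplane $\psi\cdot\zeta=0$.

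By (S3), $Z_m/Z_{m-1}$ increases in each $z_i$. Every $z_i$ decreases in $u$, so $d\omega_m/d\omega_{m-1}$ is decreasing. This proves Step 2.

**Step 3: for $2\le m\le n$,**
$$c_m\ge\kappa_m\,a_{m-1},\qquad\text{where }\ \kappa_m=\begin{cases}m/(m-1),&\epsilon=0,\\1,&\epsilon=1.\end{cases}$$

*Case $\epsilon=0$.* Choose $(J,T)$, with $|T|=m-1$ and $J\notin T$, with weight $z_Jz^T$. Then $U=T\cup\{J\}$ has weight proportional to $z^U$, and $J$ is uniform in $U$. So $\mathbb E\lambda(T)=\frac{m-1}mc_m$. By Lemma 10,
$$a_{m-1}=\frac{\mathbb E[\psi_J\lambda(T)]}{\mathbb E\psi_J}\le\mathbb E\lambda(T)=\frac{m-1}m\,c_m.$$

*Case $\epsilon=1$.* Let $\mathbb E$ refer to pairs $(J,T)$ as above, now with weight $\alpha_Jz^T$. Let $\widetilde{\mathbb E}$ refer to triples $(I,J,S)$ with weight $\beta_I\alpha_Jz^S$, where $|S|=m-2$ and $I,J$ are distinct elements outside $S$. The sets $T\cup\{J\}$ and $S\cup\{J\}$ have the laws defining $c_m$ and $a_{m-1}$, respectively. Thus
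$$c_m=\mathbb E\lambda_J+\mathbb E\lambda(T),\qquad a_{m-1}=\widetilde{\mathbb E}\lambda_J+\widetilde{\mathbb E}\lambda(S).$$
Group the triples by $J$ and $T=S\cup\{I\}$. Lemma 10 then gives
$$\widetilde{\mathbb E}\lambda_J=\frac{\mathbb E[\lambda_J\psi(T)]}{\mathbb E\psi(T)}\le\mathbb E\lambda_J.$$
For the other term, treat $\alpha,\beta$ as fixed vectors and let $P=\partial_\alpha e_m$, which is multi-affine and stable. By (S2), for every $l$,
$$\widetilde{\Pr}(l\in S)=z_l\frac{(\partial_l\partial_\beta P)(z)}{(\partial_\beta P)(z)}\le z_l\frac{(\partial_lP)(z)}{P(z)}=\Pr(l\in T).$$
Hence $\widetilde{\mathbb E}\lambda(S)\le\mathbb E\lambda(T)$, and so $a_{m-1}\le c_m$.

**Conclusion.** For $2\le m<n$, formula (8) and Steps 1–3 give
$$\eta_m(s)\ge\int c_m\,d\omega_m\ge\int c_m\,d\omega_{m-1}\ge\kappa_m\,\eta_{m-1}(s).$$
For $m=n$, the inequality $\eta_n\ge\kappa_n\eta_{n-1}$ follows directly from Step 3, since $\eta_n=c_n$ is constant.

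For $\epsilon=1$, we have shown that the density ratio $L_{m-1}/L_m$ is increasing. This proves (b).

For $\epsilon=0$, $\eta_m$ is the hazard rate of $\Delta_m$. It is decreasing, because $\Delta_m$ is a mixture of exponentials. Therefore, for all $t>0$,
$$\frac1m\,\eta_m\Big(\frac tm\Big)\ge\frac1{m-1}\,\eta_{m-1}\Big(\frac tm\Big)\ge\frac1{m-1}\,\eta_{m-1}\Big(\frac t{m-1}\Big).$$
The outer terms are the hazard rates of $m\Delta_m$ and $(m-1)\Delta_{m-1}$. This proves (a). ∎

## References

[AHO] I. Arab, M. Hadjikyriakou, P. E. Oliveira, On a conjecture about the comparability of parallel systems with respect to convex transform order, arXiv:1901.03238.

[B] P. Brändén, Polynomials with the half-plane property and matroid theory, *Adv. Math.* 216 (2007).

[BBL] J. Borcea, P. Brändén, T. M. Liggett, Negative dependence and the geometry of polynomials, *J. Amer. Math. Soc.* 22 (2009).

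[GKX] C. Genest, S. Kochar, M. Xu, On the range of heterogeneous samples, *J. Multivariate Anal.* 100 (2009).

[H] W. Hoeffding, On the distribution of the number of successes in independent trials, *Ann. Math. Statist.* 27 (1956).

[KK96] S. Kochar, R. Korwar, Stochastic orders for spacings of heterogeneous exponential random variables, *J. Multivariate Anal.* 57 (1996).

[KK01] B.-E. Khaledi, S. Kochar, Stochastic properties of spacings in a single-outlier exponential model, *Probab. Engrg. Inform. Sci.* 15 (2001).

[KX07] S. Kochar, M. Xu, Stochastic comparisons of parallel systems when components have proportional hazard rates, *Probab. Engrg. Inform. Sci.* 21 (2007).

[KX09] S. Kochar, M. Xu, Comparisons of parallel systems according to the convex transform order, *J. Appl. Probab.* 46 (2009).

[LPP] T. Lam, A. Postnikov, P. Pylyavskyy, Schur positivity and Schur log-concavity, *Amer. J. Math.* 129 (2007).

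[MH] T. Mao, T. Hu, Equivalent characterizations on orderings of order statistics and sample ranges, *Probab. Engrg. Inform. Sci.* 24 (2010).

[ML] M. Marcus, L. Lopes, Inequalities for symmetric functions and Hermitian matrices, *Canad. J. Math.* 9 (1957).

[PP] G. Pledger, F. Proschan, Comparisons of order statistics and of spacings from heterogeneous distributions, in *Optimizing Methods in Statistics*, Academic Press, 1971.

[SS] M. Shaked, J. G. Shanthikumar, *Stochastic Orders*, Springer, 2007.

[TLW] N. Torrado, R. E. Lillo, M. P. Wiper, On the conjecture of Kochar and Korwar, *J. Multivariate Anal.* 101 (2010).

[WLH] S. Wen, Q. Lu, T. Hu, Likelihood ratio orderings of spacings of heterogeneous exponential random variables, *J. Multivariate Anal.* 98 (2007).

[XB] M. Xu, N. Balakrishnan, On the sample ranges from heterogeneous exponential variables, *J. Multivariate Anal.* 109 (2012).

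[Y12] Y. Yu, On the inclusion probabilities in some unequal probability sampling plans without replacement, *Bernoulli* 18 (2012).

[Y16] Y. Yu, On stochastic comparisons of order statistics from heterogeneous exponential samples, arXiv:1607.06564.

[ZLB] P. Zhao, X. Li, N. Balakrishnan, Likelihood ratio order of the second order statistic from independent heterogeneous exponential random variables, *J. Multivariate Anal.* 100 (2009).
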